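\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}
\newcommand{\tG}{\widetilde G}
\newcommand{\SPT}{\mathsf{SPT}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}

\title{A complete classification of 2d symmetry protected states of finite-dimensional spins with compact Lie symmetry}
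\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symmetry protected states of 2d spin systems that are prepared exactly by finite-depth circuits, with all spins and ancillas finite-dimensional. Bols, De Roeck, De Wilde and de O.~Carvalho classified such states when the group $G$ is finite and the state has a symmetric entangler. We remove both assumptions. For every compact Lie group, possibly with antiunitary elements, the phases form the torsion subgroup of the Borel cohomology group $H^3(G,U(1))$. In particular, a connected group protects no phase in this setting. If $G$ is finite, or has semisimple identity component, the classification also holds without ancillas, on every homogeneous spin system whose observables carry a faithful action of $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetry protected topological (SPT) state can be disentangled by local operations, though perhaps not by local operations that respect a given symmetry. In the most concrete version of this notion one has finite-dimensional spins on $\Z^2$, an on-site action $U_g$ of a group $G$, and a state
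\begin{equation}\label{eq:intro}
|\psi\rangle=C|\phi\rangle,\qquad U_g|\psi\rangle\propto|\psi\rangle\quad(g\in G),
\end{equation}
with $|\phi\rangle$ a product state and $C$ a finite-depth quantum circuit (FDQC). Two such states are in the same phase if an FDQC with symmetric gates relates them after finite-dimensional ancillas in invariant product states have been added. Stacking makes the set of phases a monoid $\SPT_{G,2}$.

Chen, Gu, Liu and Wen \cite{CGLW} proposed that 2d SPT phases are labelled by $H^3(G,U(1))$, computed with Borel cochains if $G$ is continuous. For finite $G$, an index with values in this group was constructed by Ogata \cite{Ogata} and Sopenko \cite{Sopenko}. The work closest to ours is that of Bols, De Roeck, De Wilde and de O.~Carvalho \cite{BDDC}. They prove that the classification is complete for a finite unitary group $G$ among states with a \emph{symmetric entangler}, meaning that $|\phi\rangle$ is invariant and $[C,U_g]=0$. They leave open whether every SPT state has such an entangler.

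For continuous groups, finite-dimensionality matters. The elements of infinite order in $H^3(G,U(1))$ describe Hall conductances. These vanish in commuting projector models with finite-dimensional spins \cite{KF}, but not in models built from rotors \cite{DW}. Some classes of finite order are known to have finite-dimensional models, see for instance \cite{Horinouchi}. There could also be \emph{more} phases than cohomology predicts, since a state might need infinite-dimensional ancillas to be disentangled exactly. The analogous phenomenon does occur for quantum cellular automata \cite{JST}. We determine the monoid (Theorem \ref{thm:main}).

\begin{tcolorbox}[colback=white,colframe=gray,title=Classification of 2d SPT states]
For every compact Lie group $G$, the monoid $\SPT_{G,2}$ is isomorphic to the torsion subgroup of $H^3(G,U(1))$.
\end{tcolorbox}

No symmetric entangler is assumed, and $G$ may contain antiunitary elements. For finite $G$ one obtains all of $H^3(G,U(1))$. For $U(1)\times\Z_n$ one obtains $\Z_n\times\Z_n$. For $U(1)$, $SO(3)$ or any other connected group there is a single phase: an invariant state that some FDQC prepares is also prepared, exactly and with finite-dimensional ancillas, by an FDQC with symmetric gates.

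Because our ancillas are finite-dimensional, the area law leaves room to store them among the physical spins. This gives a second result (Theorem \ref{thm:bare}).

\begin{tcolorbox}[colback=white,colframe=gray,title=Classification without ancillas]
Let $G$ be finite, or have semisimple identity component. On a homogeneous spin system on which $G$ acts faithfully, SPT states modulo FDQCs with symmetric gates are in bijection with the same group.
\end{tcolorbox}

Together the two results answer the question of \cite{BDDC}. For finite unitary $G$, symmetric entanglers always exist up to stable equivalence, but they need not exist on the given spin system (Corollary \ref{cor:entanglers}).

Here is the idea of the proof. Conjugating a circuit that disentangles $|\psi\rangle$ by $U_g$ gives another such circuit. We divide the plane into large bricks, give each brick a register with values in $G$, and disentangle each brick with the circuit selected by its register. This operation is symmetric. It leaves a 1d state $\sigma_{g,h}$ on the wall between bricks labelled $g$ and $h$, and each $\sigma_{g,h}$ can be cut in two by a local unitary.

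The main difficulty is that the registers $L^2(G)$ are infinite-dimensional. They stay in a finite-dimensional subspace if all gates are \emph{polynomial} in the labels. But the Schmidt decomposition of $\sigma_{g,h}$ is not polynomial, and its rank jumps. For connected $G$ we construct a polynomial cut in two steps. The obstruction to a rational cut is a class in the Brauer group of the function field of $G$. It is additive under fusion of walls, and Tsen's theorem then forces it to vanish. Fusion also allows us to translate a rational cut around the group, and a suitable average of translates has no denominators.

After the identity component has been dealt with, registers with values in the finite group of components suffice. They reduce any state to a \emph{plaquette state}, and we classify those by a computation with cochains.

Several ingredients come from earlier work. The description of SPT states by decorated domain walls is due to Chen, Lu and Vishwanath \cite{CLV} and, in homotopical form, to Kitaev; see \cite{GJF}, and \cite{Kubota,CGT} for lattice constructions of the relevant spectra. Group-valued ancillas were used to disentangle symmetries of chains in \cite{BDDC1,SS}. Plaquette states generalize the CZX model \cite{CLW}, and we prove their non-triviality by the boundary argument of \cite{CLW,EN}. Polynomial dependence on parameters is the basis of the no-go theorems in \cite{Read,KF}; here it is used to construct circuits. Chains with continuous symmetry were classified in \cite{CDJ}. We do not treat evolutions with decaying tails, for which classes of infinite order are expected to appear, nor dimensions $d\geq3$.

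Section \ref{sec:setup} contains the definitions and results. Walls are cut in Section \ref{sec:walls}, and connected groups are treated in Section \ref{sec:connected}. Section \ref{sec:plaquette} classifies plaquette states, Section \ref{sec:main} proves the main theorem, and Section \ref{sec:bare} removes the ancillas. Two appendices collect facts on group cohomology and polynomial functions.

\section{Setup and Main Result}\label{sec:setup}

\subsection{Spin systems and symmetries}

Fix a compact Lie group $G$ with identity component $G_0$, and put $\Gamma=G/G_0$. Fix also a homomorphism $\Gamma\to\{\pm1\}$, possibly trivial, which declares each element of $G$ unitary or antiunitary. A \emph{representation} is a continuous action of $G$ on a finite-dimensional Hilbert space by operators of the declared kind. In the trivial representation $\C$, antiunitary elements act by complex conjugation.

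A \emph{spin system} assigns a representation $(\cH_x,U_x)$ to each $x\in\Z^2$, such that only finitely many isomorphism classes occur. If $G_0$ is semisimple or trivial, this just says that $\dim\cH_x$ is bounded, as in \cite{BDDC}. In general it bounds the on-site charges too. We write $\cH_B=\bigotimes_{x\in B}\cH_x$ for finite $B$, $U(g)$ for the action on any such space, and $\cA_X$ for the quasi-local algebra of $X\subset\Z^2$. The \emph{support} of a state on $B$ is the range of its density matrix in $\cH_B$.

Distances are taken in the maximum norm. We draw the sites at half-integer coordinates, so that no site lies on a horizontal or vertical line with integer coordinate.

\subsection{Finite depth quantum circuits}

An FDQC consists of finitely many layers of unitary gates. Within a layer, the supports are disjoint and have bounded diameter. Its \emph{range} is the number of layers plus the sum over layers of the largest gate diameter. A gate is \emph{symmetric} if it commutes with all $U(g)$. We let circuits and group elements act on states, and write $C\psi$ and $g\psi$. The circuit $C_X$ consists of the gates of $C$ supported in $X$.

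We use light cones in the usual way. In particular, two circuits with the same gates outside a set $Y$ differ by a circuit supported within a bounded distance of $Y$. If $Y$ is finite, they differ by a local unitary.

\subsection{Symmetry protected states}

An \emph{SPT state} is a $G$-invariant state $C\phi$, where $C$ is an FDQC and $\phi$ is a pure product state. Neither $C$ nor $\phi$ has to be symmetric.

Two invariant pure states are \emph{equivalent} if, after identifying their spin systems by on-site equivariant unitaries, they are related by an FDQC with symmetric gates. They are \emph{stably equivalent}, written $\psi\sim\psi'$, if $\psi\otimes\phi$ and $\psi'\otimes\phi'$ are equivalent for some invariant pure product states $\phi,\phi'$. A state is \emph{trivial} if it is stably equivalent to a product state. The stable classes of SPT states form the monoid $\SPT_{G,2}$.

In \cite{BDDC} the ancillas must have zero charge at each site. For finite unitary $G$ this gives the same relation, since all invariant pure product states are then stably equivalent in their sense \cite[Appendix C]{BDDC}. For $G=U(1)$, allowing charged ancillas discards the charge density, which already distinguishes product states.

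\subsection{Classification of SPT states}

We write $H^n(G,U(1))$ for cohomology with Borel cochains, where antiunitary elements act on $U(1)$ by conjugation; see Appendix \ref{app:coh}.

\begin{theorem}[Classification of 2d SPT states]\label{thm:main}
For every compact Lie group $G$, the monoid $\SPT_{G,2}$ is a group, and there is an isomorphism
\[
\ind:\SPT_{G,2}\longrightarrow\Tors H^3(G,U(1)).
\]
\end{theorem}

\begin{theorem}[Classification without ancillas]\label{thm:bare}
Let $G_0$ be semisimple or trivial. Suppose that every site carries the same representation $\cH$, that $\dim\cH\geq2$, and that only the identity of $G$ acts on $\cH$ as a scalar. Then every class in $\Tors H^3(G,U(1))$ is the index of an SPT state on this spin system. Two SPT states on it have the same index if and only if they are related by an FDQC with symmetric gates acting on this system alone.
\end{theorem}

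Some assumption on $G_0$ is needed here: for $G=U(1)$, symmetric gates cannot change the charge density.

\begin{corollary}\label{cor:entanglers}
If $G$ is finite and unitary, every SPT state is stably equivalent to one with a symmetric entangler. However, for $\Z_3$ acting on qubits by $\operatorname{diag}(1,e^{2\pi i/3})$, there are SPT states with no symmetric entangler on the qubit system.
\end{corollary}

\begin{proof}
By the main theorem of \cite{BDDC}, the classes with a symmetric entangler form a submonoid with $|H^3(G,U(1))|$ elements. By Theorem \ref{thm:main} this is all of $\SPT_{G,2}$.

Since $H^3(\Z_3,U(1))=\Z_3$, Theorem \ref{thm:bare} gives non-trivial SPT states on the qubits. The complete invariant of \cite{BDDC} for a symmetric entangler on qubits is the anomaly of a locality preserving symmetry of a chain whose local dimension is a power of $2$. By \cite[Theorem 1.1]{Liu}, an anomaly realized on a chain of local dimension $n$ has order dividing a power of $n$. So a symmetric entangler on the qubits prepares only trivial states.
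\end{proof}

\subsection{Two elementary lemmas}

Let $\psi$ be an invariant pure state, and partition $\Z^2$ into blocks of bounded diameter. For each block $B$, let $J_B$ be an equivariant isometry from the support of $\psi$ on $B$ into the space $\cH'_B$ of another spin system. Applying all $J_B$ gives an invariant pure state $\psi'$. We call this operation a \emph{move}.

\begin{lemma}\label{lem:move}
A move does not change the stable equivalence class.
\end{lemma}

\begin{proof}
Put $\cK_x=\overline{\cH_x}\oplus\overline{\cH'_x}$. There are invariant unit vectors $\phi_x\in\cH'_x\otimes\cK_x$ and $\phi'_x\in\cH_x\otimes\cK_x$. The maps $\xi\mapsto\xi\otimes\phi_B$ and $\xi\mapsto J_B\xi\otimes\phi'_B$ are equivariant isometries into $\cH_B\otimes\cH'_B\otimes\cK_B$. By complete reducibility, the orthogonal complements of their ranges are isomorphic representations. Hence the two maps differ by a symmetric gate.
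\end{proof}

With finitely many moves we can enlarge on-site spaces, shrink them to the support of the state, or displace tensor factors by a bounded distance.

\begin{lemma}\label{lem:local}
Let $\psi=C\phi$, with $C$ of range at most $r$ and $\phi$ a pure product state. Suppose that a state $\psi'$ agrees with $\psi$ on every ball of radius $r$ centred outside a set $B$. Then $C^{-1}\psi'$ is the tensor product of a state on $B$ with $\phi|_{B^c}$. In particular $\psi'=\psi$ if $B$ is empty.
\end{lemma}

\begin{proof}
For $x\notin B$, the restriction of $C^{-1}\psi'$ to $x$ is the pure state $\phi_x$.
\end{proof}

\section{Cutting 1d domain walls}\label{sec:walls}

\subsection{Walls}

A \emph{wall} is a state $\sigma=\Theta\phi$, with $\Theta$ an FDQC and $\phi$ a pure product state, whose restriction to the complement of a horizontal strip is a pure product state. Let $\cA_L,\cA_R$ be the algebras on the two sides of the vertical axis. A local unitary \emph{cuts} $\sigma$ if it maps $\sigma$ to the product of a state on $\cA_L$ and a state on $\cA_R$.

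Let $\Omega$ be the GNS vector of $\phi$. Put $\cF_B=\cA_B\Omega\simeq\cH_B$ and $\cF=\bigcup_{B\text{ finite}}\cF_B$. We fix a product orthonormal basis of $\cF$ containing $\Omega$. The GNS representation of $\sigma$ is $\pi(a)=\Theta^{-1}a\Theta$, acting on the completion $\widehat\cF$.

\begin{lemma}\label{lem:wall}
Let $\Theta$ have range at most $\rho$, let the strip be $|y|<\rho$, and let $B$ be the ball of radius $3\rho$ about the origin.
\begin{enumerate}
\item There is a factorization $\widehat\cF=\cL\otimes\cR$ in which $\cA_L$ and $\cA_R$ act irreducibly on the two factors.
\item The unitary $S$ on $\widehat\cF\otimes\widehat\cF$ that exchanges the two copies of $\cL$ satisfies $S(\Omega\otimes\Omega)\in\cF_B\otimes\cF_B$.
\item The space $\cF_B$ contains a unit vector $\alpha\otimes\beta$, and $\sigma$ is cut by a unitary supported within distance $4\rho$ of the origin.
\end{enumerate}
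\end{lemma}

\begin{proof}
A ball of radius $\rho$ centred outside $B$ lies on one side of the axis or outside the strip. On such a ball, $\sigma|_L\otimes\sigma|_R$ agrees with $\sigma$. By Lemma \ref{lem:local}, $\sigma|_L\otimes\sigma|_R$ is normal in the irreducible representation $\pi$. This is the split property, which is equivalent to item 1 \cite{Matsui}.

On the same balls, exchanging the left halves of $\sigma\otimes\sigma$ has no effect. So item 2 also follows from Lemma \ref{lem:local}. If $\Omega=\sum_i\alpha_i\otimes\beta_i$ is a Schmidt decomposition, then
\[
S(\Omega\otimes\Omega)=\sum_{i,j}(\alpha_j\otimes\beta_i)\otimes(\alpha_i\otimes\beta_j),
\]
so $\alpha_1\otimes\beta_1\in\cF_B$. Choose a unitary in $\cA_B$ that maps $\Omega$ to a multiple of this vector. Its preimage under $\pi$ cuts $\sigma$.
\end{proof}

Now let $\psi$ be an SPT state, and let $D$ be an FDQC of range $r$ such that $D\psi=\phi$ is a product state. Let $D^g$ be obtained by conjugating each gate by $U(g)$. Invariance of $\psi$ gives $D^g\psi=g\phi$. Therefore
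\begin{equation}\label{eq:domainwall}
\sigma_{g,h}=D^g_{\{y>0\}}D^h_{\{y<0\}}\,\psi
\end{equation}
is a wall, and $k\sigma_{g,h}=\sigma_{kg,kh}$. We abbreviate $\sigma_g=\sigma_{1,g}$.

In the rest of this section $G$ is connected. A \emph{polynomial} on a compact group $X$ is a linear combination of matrix coefficients. The ring of polynomials is denoted $\cO(X)$; its properties, and the notion of degree, are given in Appendix \ref{app:poly}. \emph{Bounded} means bounded in terms of $G$, $r$ and the finite list of on-site representations. Thus all bounds are independent of the position of the origin, and hold for vertical walls as well.

\begin{proposition}[Polynomial cut]\label{prop:cut}
There is a polynomial family of unitaries $w(g)$, $g\in G$, of bounded degree, such that $w(g)$ cuts $\sigma_g$ for every $g$. It acts within a bounded distance of the origin, on the spins and on ancillas of bounded dimension that start in a fixed pure product state.
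\end{proposition}

\subsection{Polynomial vectors and fusion}

Let $\tG\to G$ be the finite cover of Appendix \ref{app:poly}, with kernel $Z$, and let $X$ be $G^n$ or $\tG^n$. Consider a family of walls $\sigma_x=\Theta(x)\phi$, $x\in X$, with a common strip and with gates that are polynomial in $x$. We write $\pi_x,\cL_x,\cR_x,S_x$ for the objects above.

A \emph{polynomial vector} is an element of $\cF\otimes\cO(X)$. Equivalently, it has the form $\pi_x(a(x))\Omega$ with $a$ a polynomial local operator, so the notion does not depend on the choice of $\Theta$. It is \emph{bounded} if it has bounded degree and lies in $\cF_B\otimes\cO(X)$ for a ball $B$ of bounded radius about the origin. It is a \emph{product vector} if it is a simple tensor in $\cL_x\otimes\cR_x$ for every $x$. This amounts to the polynomial identities
\[
\|v\|^2\langle v,\pi(ab)v\rangle=\langle v,\pi(a)v\rangle\langle v,\pi(b)v\rangle
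\qquad(a\in\cA_L,\ b\in\cA_R\text{ local}).
\]
It is therefore enough to check it at \emph{generic} $x$, that is, outside the zero set of a non-zero polynomial.

\begin{lemma}\label{lem:swap}
For a family over $G^n$ there is a function $c:\tG^n\to U(1)$, transforming by a character of $Z^n$, such that $\widetilde S=cS$ maps polynomial vectors over $\tG^n$ to polynomial vectors, and bounded ones to bounded ones.
\end{lemma}

\begin{proof}
Let $\mathsf s$ be the automorphism that exchanges the left halves of two copies of the system. The state $(\sigma_x\otimes\sigma_x)\circ\mathsf s$ is polynomial on each local observable. So the projection onto $S_x(\Omega\otimes\Omega)\in\cF_B\otimes\cF_B$ is polynomial of bounded degree. By Lemma \ref{lem:poly}(4), some multiple $u(x)=c(x)S_x(\Omega\otimes\Omega)$ is a bounded polynomial unit vector on $\tG^n$, with $c$ as stated. Now use $\widetilde S\,\pi^{\otimes2}(a)(\Omega\otimes\Omega)=\pi^{\otimes2}(\mathsf s(a))u$.
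\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
There is a polynomial FDQC $Y(g,h)$ of bounded range and degree, whose gates outside a horizontal strip of bounded width are on-site, such that
\begin{equation}\label{eq:fusion}
\sigma_g\otimes\sigma_h=Y(g,h)\,(\sigma_{gh}\otimes\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=D_{\{y>4r\}}D^g_{\{|y|<4r\}}D^{gh}_{\{y<-4r\}}\psi$. It differs from $\sigma_{gh}$ by a polynomial circuit in a strip. It equals $g\phi$ on $|y|<3r$ and has no correlations beyond distance $4r$. So it factorizes across $y=0$.

Stack $\tau$ with $g\phi$ and exchange the two layers on $y<0$. The first layer becomes the wall $\sigma_{1,g}$ formed at height $4r$, and the second becomes $\sigma_{g,gh}$ formed at height $-4r$. Circuits in a strip bring both to height $0$. Finally, $\sigma_{g,gh}=g\sigma_h$ and $g\phi$ differ from $\sigma_h$ and $\phi$ by on-site polynomial gates.
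\end{proof}

Only boundedly many gates of $Y$ cross the vertical axis. Hence $Y$ is a polynomial local unitary followed by a product $Y_L\otimes Y_R$ of polynomial circuits on the two sides. This gives an $\cO$-linear bijection between the polynomial vectors of the two families in \eqref{eq:fusion}. It preserves boundedness. At each point it is the tensor product of a unitary between the left factors and one between the right factors, implementing $Y_L$ and $Y_R$. We call it the \emph{fusion map}.

\subsection{A Brauer class}

Consider a family over $G^n$, and let $K$ be the fraction field of $\cO(G^n)$. Multiply $\widetilde S$ by a non-zero polynomial of the opposite $Z^n$-character (Lemma \ref{lem:poly}(5)). This gives a $K$-linear operator $S'$ which is a non-zero multiple of $S_x$ at generic $x$. For $w\in\cF\otimes K$ and a basis covector $\xi$ of $\cF$, define
\[
T_{w,\xi}(v)=(\xi\otimes1)\,S'(w\otimes v).
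\]
If $w(x)=\sum_i\alpha_i\otimes\beta_i$, then up to a scalar
\begin{equation}\label{eq:slice}
T_{w,\xi}(\alpha\otimes\beta)=\sum_i\xi(\alpha\otimes\beta_i)\,\alpha_i\otimes\beta .
\end{equation}

Call a non-zero finite-dimensional subspace $W\subset\cF\otimes K$ \emph{rectangular} if $W(x)=E_x\otimes E'_x$ at generic $x$, with $E_x\subset\cL_x$ and $E'_x\subset\cR_x$. By \eqref{eq:slice}, any non-zero finite-dimensional $W_0$ lies in a rectangular subspace, namely the span of the vectors $T_{w,\xi}(v)$ with $v,w\in W_0$.

For rectangular $W$, let $\fA_W\subset\End_K(W)$ be the span of the $T_{w,\xi}$ with $w\in W$. At generic $x$ it equals $\End(E_x)\otimes1$. Identities and ranks over $K$ can be read off at generic points. So $\fA_W$ is a unital algebra, and $\fA_W\otimes\fA_W^{\rm op}\to\End_K(\fA_W)$ is bijective. That is, $\fA_W$ is central simple.

If $W\subset W'$ are rectangular, the $T_{w,\xi}$ with $w\in W$ span a right ideal $p\,\fA_{W'}$, where $p$ is an idempotent. At generic $x$, the left factor of $p$ has range $E_x$. Restriction to $W$ therefore identifies $p\,\fA_{W'}p$ with $\fA_W$. Thus the class of $\fA_W$ in the Brauer group $\Br(K)$ does not depend on $W$. We refer to \cite{GS} for Brauer groups and for Tsen's theorem, $\Br(\C(x))=0$.

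Let $\C(G)$ denote the fraction field of $\cO(G)$. It is the function field of the complexification $G_\C$. For $b\in\Br(\C(G))$ we denote pull-backs by substitution.

\begin{lemma}\label{lem:tsen}
If $b(gh)=b(g)+b(h)$ in $\Br(\C(G\times G))$, then $b=0$.
\end{lemma}

\begin{proof}
Represent $b$ by an Azumaya algebra on a dense open subset of $G_\C$. The identity holds on a dense open set $\mathcal U\subset G_\C\times G_\C$, and can be pulled back along any map whose image meets $\mathcal U$. Fix $(g_0,c)\in\mathcal U$, and let $\gamma(x)$ be an algebraic one-parameter subgroup, additive or multiplicative. We have $b(c)=0$, and $b(c\gamma(x))=0$ by Tsen's theorem. Hence $b(gc\gamma(x))=b(g)=b(gc)$, that is,
\[
b(g\gamma(x))=b(g).
\]
Iterating gives $b(g\gamma_1(x_1)\cdots\gamma_N(x_N))=b(g)$. The big Bruhat cell provides a product $\gamma_1(x_1)\cdots\gamma_N(x_N)$ that parametrizes $G_\C$ birationally. So $b(gh)=b(g)$, and $b(h)=0$ in $\Br(\C(G\times G))$. Restricting to a generic slice $\{g\}\times G_\C$ gives $b=0$.
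\end{proof}

\begin{lemma}\label{lem:rational}
The family $\sigma_g$ has a non-zero bounded polynomial product vector over $G$.
\end{lemma}

\begin{proof}
Let $W$ be the rectangular subspace generated by $\Omega$, and let $\fA=\fA_W$. Over $G\times G$, the fusion map places $W(gh)\otimes\Omega$ and $W(g)\otimes W(h)$ in the same space. They lie in a common rectangular subspace. Hence $\fA(gh)$ and $\fA(g)\otimes\fA(h)$ are corners of one central simple algebra $\mathfrak B$. By Lemma \ref{lem:tsen}, $\fA$ is a matrix algebra. If $p\in\fA$ is an idempotent with $\dim p\fA p=1$, every element of $pW$ is a simple tensor at generic points. Clearing denominators gives a polynomial product vector.

It remains to bound the degree of $p$. Consider the structure constants of $\fA$ and $\mathfrak B$, the two idempotents of $\mathfrak B$, and the two isomorphisms onto corners. These are obtained from bounded vectors by linear algebra in bounded dimension. So they are quotients of polynomials of bounded degree.

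For fixed dimensions and degree bound, the coefficients of all data of this kind, whether or not they come from a wall, form a constructible set $P$ over $\C$. By Chevalley's theorem, the data for which $p$ can be chosen with numerators and denominators of degree at most $d$ form a constructible subset $P_d$. Lemma \ref{lem:tsen} gives $P=\bigcup_dP_d$. An irreducible complex variety is not a countable union of proper subvarieties, so Noetherian induction gives $P=P_d$ for some $d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cut}}

We have to replace the vector of Lemma \ref{lem:rational} by one of norm one. We work in the factorial ring $\cO(\tG)$ and write $\doteq$ for equality up to a unit. A polynomial vector is \emph{primitive} if its coordinates have no common prime factor.

\paragraph{Denominators.}
Let $v$ be a primitive product vector. For local $a$, consider the rational function
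\[
\lambda(a)=\langle v,\pi(a)v\rangle/\|v\|^2 .
\]
Let $f$ be the least common denominator of the $\lambda(a)$ with $a\in\cA_L$, and define $f'$ likewise with $\cA_R$. Both divide $\|v\|^2$, and neither changes if $a$ is allowed to be polynomial. We call them the left and right denominators of $v$, and claim that
\begin{equation}\label{eq:denominators}
\|v\|^2\doteq ff'.
\end{equation}
Indeed $\lambda(ab)=\lambda(a)\lambda(b)$ for $a\in\cA_L$ and $b\in\cA_R$. Taking the lowest order at each prime shows that $ff'$ is the least common denominator of all the $\lambda(a)$. The numerators $\langle v,\pi(a)v\rangle$ with $a$ polynomial include all products $\bar v_iv_j$ of coordinates, and these have no common prime factor. This proves \eqref{eq:denominators}.

\paragraph{Translation.}
From now on, let $v$ be a bounded primitive part of the vector of Lemma \ref{lem:rational}. Fix $h\in\tG$ and write $f_h(g)=f(hg)$ and $f'_h(g)=f'(hg)$. Lemma \ref{lem:wall} gives a bounded unit product vector $v^0$ for the single wall $\sigma_{h^{-1}}$. Then $g\mapsto v^0\otimes v(hg)$ is a primitive product vector for $\sigma_{h^{-1}}\otimes\sigma_{hg}$, with denominators $f_h$ and $f'_h$.

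The fusion map turns it into a bounded primitive product vector $v_h$ for $\sigma_g\otimes\phi$. The denominators are unchanged, because $Y_L$ and $Y_R$ act as $\cO$-linear automorphisms of the polynomial local operators on each side.

At generic points, $\widetilde S(v_{h'}\otimes v_h)$ is a tensor product of two vectors, the first of which has the left factor of $v_h$ and the right factor of $v_{h'}$. Let $v_{h,h'}$ be a bounded primitive vector proportional to this first vector. Its denominators are $f_h$ and $f'_{h'}$, so \eqref{eq:denominators} gives
\begin{equation}\label{eq:mixed}
\|v_{h,h'}\|^2\doteq f_hf'_{h'} .
\end{equation}

\paragraph{Positivity.}
Let $\zeta=f/|f|\in L^2(\tG)$. Comparing \eqref{eq:mixed} for $(h,1)$ and $(1,1)$ gives $\zeta(h\,\cdot)=c_h\chi_h\zeta$, with $c_h$ a phase and $\chi_h$ a character. Translation is continuous in $L^2$, distinct characters are orthogonal, and $\tG$ is connected. Hence $\chi_h=1$ for all $h$, and $\zeta$ is a multiple of a character. Multiplying $f$ by a unit, we may assume $f\geq0$ and $\int f=1$. We do the same for $f'$. Positive units are constant, so after rescaling $v_{h,h'}$ equality holds in \eqref{eq:mixed}.

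\paragraph{Averaging.}
By Lemma \ref{lem:poly}(2), the translates $f_h$ span a space of bounded dimension. Their average is $1$, and the same holds for $f'$. By Carath\'eodory's theorem there are boundedly many points $h_j,h'_k$ and weights $p_j,p'_k\geq0$, indexed by $j,k\geq1$, with
\[
\sum_jp_jf_{h_j}=1=\sum_kp'_kf'_{h'_k}.
\]
At a generic point write $v_{1,1}=\alpha_0\otimes\beta_0$, $v_{h_j,1}=\alpha_j\otimes\beta_0$ and $v_{1,h'_k}=\alpha_0\otimes\beta_k$. Then
\[
\widetilde S\,(v_{1,h'_k}\otimes v_{h_j,1})=u_{jk}\otimes v_{1,1},
\qquad u_{jk}=c\,\alpha_j\otimes\beta_k .
\]
The left side is a bounded polynomial vector and $v_{1,1}$ is primitive. So $u_{jk}$ is a bounded polynomial vector. Taking norms gives $\|u_{jk}\|^2=f_{h_j}f'_{h'_k}$.

Each $v_{h,h'}$ spans a line that is invariant under $Z$, so it transforms by a character of $Z$ (Lemma \ref{lem:poly}(3)). Therefore $u_{jk}$ transforms by a character of the form $\xi_j\xi'_k$. With the unit vectors $n_\xi$ of Lemma \ref{lem:poly}(5), put
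\[
u=\sum_{j,k\geq1}\sqrt{p_jp'_k}\;u_{jk}\otimes\bigl(|j\rangle\otimes\overline{n_{\xi_j}}\bigr)\otimes\bigl(|k\rangle\otimes\overline{n_{\xi'_k}}\bigr).
\]
The two new factors are ancillas, placed to the left and to the right of the axis. The vector $u$ is invariant under $Z$, hence polynomial on $G$. It is bounded, it is a product vector, and $\|u\|=1$.

Start the new ancillas in fixed vectors with $j=k=0$. The initial vector is then orthogonal to $u(g)$, so the reflection that exchanges the two is a polynomial local unitary. Its preimage under $\pi_g$ is the required $w(g)$. It involves only boundedly many sites of the extra layer $\phi$, which we count among the ancillas. \qed

\section{Classification for connected groups}\label{sec:connected}

\subsection{Bricks}

In this subsection $G$ is arbitrary. Let $\ell$ be a large multiple of $8$. The points $t\in\ell\Z^2$ are called \emph{junctions}. The \emph{edges} are all horizontal segments between neighbouring junctions, and the vertical segments from $\ell(i,j)$ to $\ell(i,j+1)$ with $i+j$ even. They divide the plane into $2\ell\times\ell$ \emph{bricks} $F$. Combinatorially this is the honeycomb: a brick has six edges and six junctions, and a junction lies on three edges and three bricks. The \emph{cell} $X_t$ is the $\ell\times\ell$ square centred at $t$.

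Let $\psi$ and $D$ be as in \eqref{eq:domainwall}. For labels $\bg=(g_F)$ in $G$, put
\[
\psi_\bg=\Bigl(\prod_FD_F^{g_F}\Bigr)\psi,\qquad\text{so that}\quad k\psi_\bg=\psi_{k\bg}.
\]
This is a pure product state at distance more than $r$ from the edges. Near an edge and away from its ends, it agrees with the wall \eqref{eq:domainwall} formed along that edge with the two adjacent labels.

\begin{lemma}\label{lem:bricks}
Choose points on the edges, at distance at least $\ell/4$ from the junctions and from each other. At each point apply a unitary, supported within distance $R$, that cuts the corresponding wall there. Divide the plane into regions whose boundaries come closer than $\ell/8$ to the edges only along the perpendiculars through the chosen points. If $\ell$ is large compared to $R+r$, the resulting state is a product of pure states on the regions.
\end{lemma}

\begin{proof}
The state is prepared by a circuit of range $\rho\leq2r+2R+1$. Consider a ball of radius $\rho$ that meets more than one region. Either the state is a product over the sites of this ball, or the ball is close to a chosen point and the state agrees on it with the cut wall. In both cases the state agrees on the ball with the product of its restrictions to the regions. Apply Lemma \ref{lem:local}.
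\end{proof}

\subsection{Disentangling}

\begin{proposition}\label{prop:connected}
If $G$ is connected, every SPT state is trivial.
\end{proposition}

\begin{proof}
Give each brick a register $L^2(G)$ with the left regular action, in the state given by the constant function. A \emph{controlled gate} is a polynomial family of local unitaries $u(\bg)$, depending on nearby labels, such that $u(k\bg)=U(k)u(\bg)U(k)^{-1}$. It acts by multiplication on spin-valued functions of $\bg$, and commutes with $G$.

Such a gate raises the degree in each register by at most its own degree. Polynomials of degree at most $d$ form a finite-dimensional representation. Therefore a finite-depth circuit of controlled gates of bounded degree and support is a finite sequence of moves between spin systems. We construct such a circuit $W(\bg)$ in three steps. All further ancillas carry the trivial action.

\emph{Step 1: bricks and edges.} Apply $D_F^{g_F}$ in each brick. At the midpoint of the edge between $F$ and $F'$, apply $U(g_F)\,w(g_F^{-1}g_{F'})\,U(g_F)^{-1}$, with $w$ from Proposition \ref{prop:cut} for that point. The bounds on $w$ do not depend on $\ell$, so we can fix $\ell$ as in Lemma \ref{lem:bricks}. For every $\bg$, the state is now a product of pure states on the cells.

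The projection onto the state of $X_t$ is a covariant polynomial in the three labels at $t$. Apply Lemma \ref{lem:poly}(4) with one label equal to $1$, and extend covariantly. We obtain a covariant polynomial unit vector $\varphi_t$ on $\tG^3$ representing this state. In the variable $g_F$ it transforms by a character $\xi_{t,F}$ of $Z$, and covariance gives
\begin{equation}\label{eq:cycle1}
\prod_{F\ni t}\xi_{t,F}=1 .
\end{equation}

\emph{Step 2: descent to $G$.} Let $\Pi$ be the finite group of characters of $Z$ modulo those that extend to $\tG$. Let $\bg$ and $\bg'$ differ only at $F$. The two circuits of Step 1 differ by a unitary $u$, polynomial in labels in $G$ and supported in the six cells at $F$. The polynomial
\[
\Bigl\langle\bigotimes_{t\in F}\varphi_t(\bg'),\;u\bigotimes_{t\in F}\varphi_t(\bg)\Bigr\rangle
\]
has modulus one, so it is a multiple of a character. Its behaviour in $g_F$ under $Z$ shows that
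\begin{equation}\label{eq:cycle2}
\prod_{t\in F}\xi_{t,F}=1\quad\text{in }\Pi .
\end{equation}

Join the centre of each brick to its six junctions. This planar graph has one quadrilateral face for each edge $e$. By \eqref{eq:cycle1} and \eqref{eq:cycle2}, $\xi$ is a $\Pi$-valued cycle on it. Since the plane is simply connected, $\xi^{-1}$ is the boundary of a $\Pi$-valued function on the faces. Lift its values to characters $\eta_e$ of $Z$.

For the edge $e$ between $F$ and $F'$, use a controlled reflection to prepare two new ancillas in the vector
\[
n_{\eta_e}(g_F^{-1}g_{F'})\otimes\overline{n_{\eta_e}(g_F^{-1}g_{F'})},
\]
with one factor in each of the two cells at $e$. This vector is polynomial on $G^2$. It multiplies the four characters around the face $e$ alternately by $\eta_e$ and $\eta_e^{-1}$. Ordering the two cells according to the orientation of the plane, we thus make every $\xi_{t,F}$ trivial in $\Pi$. Multiply $\varphi_t$ by suitable characters of $\tG$, taken from a finite list and evaluated at ratios $g_F^{-1}g_{F'}$. It then becomes a covariant polynomial unit vector on $G^3$.

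\emph{Step 3: junctions.} Add a trivial summand $\C|0\rangle$ to each on-site space. In each cell apply the reflection that exchanges $\varphi_t(\bg)$ and $|0\cdots0\rangle$. This is a controlled gate. Now $W(\bg)$ maps $\psi$, with its ancillas, to the same pure product state for every $\bg$.

It remains to find the state of the registers. Let $\bg$ and $\bg'$ differ only at $F$. The local unitary $W(\bg)^{-1}W(\bg')$ preserves the pure initial state. Its expectation is thus a polynomial of modulus one in finitely many labels, and it equals $1$ when $\bg=\bg'$. It must be $\overline{\chi_F(g_F)}\chi_F(g'_F)$ for a character $\chi_F$. Averaged over the other labels, this expectation is the kernel of the density matrix of the register $F$. So every register is in a pure state, and the total state is a product state.
\end{proof}

\section{Classification of plaquette states}\label{sec:plaquette}

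From now on $G$ is any compact Lie group.

\subsection{Cochains on the bricks}

Let $S$ be a non-empty finite set with a continuous $G$-action, and give each brick a label $s_F\in S$. For a brick, edge or junction $\tau$, let $S^\tau$ be the set of labellings of the one, two or three bricks at $\tau$. Let $M_\tau$ be the $G$-module of functions $S^\tau\to U(1)$. We call such a function \emph{scalar} if it does not depend on the labels.

Orient the edges. Let $F_e^+$ and $F_e^-$ be the bricks to the left and right of $e$. Put $[t:e]=1$ if $e$ ends at $t$, and $[t:e]=-1$ if it starts there. For $\lambda_F\in M_F$ and $\mu_e\in M_e$ define
\[
(\partial\lambda)_e=\lambda_{F_e^+}/\lambda_{F_e^-},\qquad
(\partial\mu)_t=\prod_{e\ni t}\mu_e^{[t:e]} .
\]
Then $\partial\partial=1$. We apply $\partial$ pointwise to Borel cochains of $G$, where it commutes with the group differential $d$.

To keep on-site charges bounded we use the following notion. A family of cochains is \emph{tame} if it has finitely many members modulo cochains pulled back from $\Gamma$.

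\begin{lemma}\label{lem:mobius}\
\begin{enumerate}
\item Let $\chi_t\in M_t$. If $\prod_{t\in F}\chi_t$ is independent of $s_F$ for every $F$, then $\chi=c\,\partial\nu$ with $c_t$ scalar.
\item If $\partial\mu$ is scalar, then $\mu=\kappa\,\partial\lambda$ with $\kappa_e$ scalar.
\item Let phases $\theta(\bs,\bs')$ be given for labellings that differ at finitely many bricks, with $\theta(\bs,\bs')\theta(\bs',\bs'')=\theta(\bs,\bs'')$. Suppose that for a change at a single brick, $\theta$ depends only on the labels of that brick and its neighbours. Then $\theta(\bs,\bs')=\prod_t\theta_t(\bs')/\theta_t(\bs)$ with $\theta_t\in M_t$.
\end{enumerate}
Applied pointwise to tame families of Borel cochains, items 1 and 2 give tame families of Borel cochains.
\end{lemma}

\begin{proof}
Fix a label $*$. By M\"obius inversion, a function of the labels factorizes uniquely as $f=\prod_If^I$, where $I$ runs over finite sets of bricks, $f^I$ depends on the labels in $I$, and $f^I=1$ as soon as one of them is $*$.

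The hypothesis of item 1 says that $\prod_t\chi_t^I=1$ for non-empty $I$, with $t$ running over the junctions common to $I$. For $|I|=3$ this gives $\chi_t^I=1$. For $|I|=2$ the two factors are inverse to each other, and define $\nu_e^I$ on the common edge. For $I=\{F\}$, the partial products of the six factors around $F$ define $\nu_e^I$ on the edges of $F$. Put $c_t=\chi_t^\emptyset$.

In item 2, the hypothesis gives $\mu_e^I=1$ for $|I|=2$. It also shows that $(\mu_e^{\{F\}})^{\pm1}$, with the sign given by $F=F_e^\pm$, is the same on consecutive edges of $F$. Call this function $\lambda_F$, and put $\kappa_e=\mu_e^\emptyset$. Both constructions only multiply boundedly many given functions or their inverses, with some labels set to $*$. This proves the last assertion.

Item 3 is the Hammersley--Clifford argument. Factorize $f(\bs)=\theta(*,\bs)$ on labellings that equal $*$ at all but finitely many bricks. By locality, $f^I=1$ if $I$ contains two bricks that are not neighbours. Mutually neighbouring bricks share a junction. Assign each remaining $f^I$ to such a junction. The formula follows for changes at one brick by locality, and then in general.
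\end{proof}

\subsection{Plaquette states}

Let $T$ be a finite $G$-set and $\mu$ a Borel $2$-cocycle with values in the functions $T\to U(1)$. A \emph{$\mu$-representation} is a finite-dimensional space $E=\bigoplus_{s\in T}E(s)$ with non-zero summands, together with a Borel family of unitary or antiunitary operators $V(g)$ such that
\[
V(g)E(s)=E(gs),\qquad V(g)V(h)=\mu(g,h)V(gh).
\]
Here functions on $T$ act diagonally. A family of these is \emph{tame} if the cocycles are tame, the dimensions are bounded, and all matrix entries together span a finite-dimensional space of functions on $G$.

A \emph{plaquette datum} consists of a finite $G$-set $S$ and
\begin{enumerate}
\item a tame family of $\mu_e$-representations $(E_e,V_e)$ over the sets $S^e$;
\item unit vectors $\Omega_e(\bs)\in E_e(\bs)\otimes\overline{E_e(\bs)}$ with $(V_e(g)\otimes\overline{V_e(g)})\,\Omega_e(\bs)=\Omega_e(g\bs)$;
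\item a tame family of scalar $1$-cochains $c_t$ with $dc\cdot\partial\mu=1$.
\end{enumerate}
Let the exponent $-1$ on a space or on $V_e$ denote the complex conjugate. At a site next to each junction $t$ we place
\begin{equation}\label{eq:site}
\cH_t=\bigoplus_{\bs\in S^t}\ \bigotimes_{e\ni t}E_e(\bs)^{[t:e]},\qquad
U_t(g)=c_t(g)\bigotimes_{e\ni t}V_e(g)^{[t:e]} .
\end{equation}
By item 3, $U_t$ is a Borel homomorphism, hence a representation. By tameness, these representations form a spin system. The \emph{plaquette state} is
\begin{equation}\label{eq:plaquette}
\Psi\propto\sum_\bs\ \bigotimes_e\Omega_e(\bs).
\end{equation}
That is, the six junctions of each brick share its label in a GHZ state, and each edge carries the vector selected by its two labels. By item 2, $\Psi$ is invariant.

\begin{lemma}\label{lem:bonds}
The stable class of $\Psi$ depends only on $S$, $\mu$ and $c$. It contains an SPT state.
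\end{lemma}

\begin{proof}
Given two choices $(E_e,\Omega_e)$ and $(E'_e,\Omega'_e)$, embed both in $E_e\oplus E'_e$ by a move. For each edge, apply the reflection that exchanges $\Omega_e(\bs)$ and $\Omega'_e(\bs)$ if the two ends agree on the labels at $e$, and the identity otherwise. These are commuting symmetric gates, and they map one state to the other.

In particular, by taking multiples on each orbit, we may give all $E_e(\bs)$ the same dimension $n$. Then $\cH_t=\C[S]^{\otimes3}\otimes(\C^n)^{\otimes3}$. An FDQC prepares first the GHZ states and then the edge vectors.
\end{proof}

\subsection{An index for plaquette data}

By Lemma \ref{lem:mobius}(2), we can write
\begin{equation}\label{eq:descent}
\mu=\kappa\,\partial\lambda,
\end{equation}
with tame $2$-cochains $\lambda_F$ and tame scalar $2$-cochains $\kappa_e$. Since $d\mu=1$, we have $d\lambda_{F_e^+}/d\lambda_{F_e^-}=d\kappa_e^{-1}$. The numerator and denominator depend on different labels. So each $d\lambda_F$ is scalar, and its class in $H^3(G,U(1))$ does not depend on $F$. For the same reason, \eqref{eq:descent} determines $\lambda_F$ up to a scalar cochain. We define the \emph{index} of the datum as
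\[
[d\lambda_F]\in H^3(G,U(1)).
\]
Stacking plaquette states corresponds to the tensor product of data, with label set $S\times S'$, and multiplies the indices. The complex conjugate datum has the inverse index.

\subsection{Surjectivity of the index}

\begin{lemma}\label{lem:range}
The indices of plaquette data are exactly the torsion classes.
\end{lemma}

\begin{proof}
An index becomes trivial with coefficients in $M_F$, so it is torsion by Lemma \ref{lem:coh}(2). Conversely, let $[\omega]$ be torsion and take $S=\Gamma$. By the same lemma $\omega=d\lambda$, where $\lambda$ takes values in the functions on $S$. Put $\lambda_F=\lambda$, $\mu=\partial\lambda$ and $c=1$. Then $\mu_e$ is a cocycle. Use one $\mu$-representation from Lemma \ref{lem:coh}(3) on all edges, with maximally entangled vectors $\Omega_e(\bs)$.
\end{proof}

\subsection{The index detects triviality}

\begin{lemma}\label{lem:trivial}
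If the index is trivial, so is the plaquette state.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coh}(4), the $d\lambda_F$ have tame scalar primitives. Dividing by these, we may assume that $\lambda_F$, and hence $\kappa_e$, are cocycles. Since $\partial\kappa=dc^{-1}$, the classes $[\kappa_e]\in H^2(G,U(1))$ satisfy $\partial[\kappa]=1$. The plane is simply connected, so $[\kappa]=\partial[\kappa']$ for scalar cocycles $\kappa'_F$. The group $H^2(G,U(1))$ is finite, so we can take the $\kappa'_F$ from a finite list and absorb them in $\lambda_F$.

Now $\kappa_e=db_e$ with $b_e$ scalar and tame. Replace $V_e$ by $b_e^{-1}V_e$ and $c$ by $c\,\partial b$. This changes neither \eqref{eq:site} nor the state. We have achieved $\mu=\partial\lambda$ and $dc_t=1$.

By Lemma \ref{lem:coh}(4), choose a tame family of $\lambda_F$-representations $E_F$. By Lemma \ref{lem:bonds} we may take $E_e=E_{F_e^+}\otimes\overline{E_{F_e^-}}$, with maximally entangled edge vectors. Then $\cH_t$ is the one-dimensional representation $c_t$ tensored with
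\[
\bigotimes_{F\ni t}\ \bigoplus_{s\in S}E_F(s)\otimes\overline{E_F(s)} .
\]
Each of the three factors is a genuine representation. The state is a product over bricks, with one vector on the six factors belonging to each brick. Displacing these factors to a single site gives a product state.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
If the plaquette state is trivial, so is the index.
\end{lemma}

\begin{proof}
We adapt the boundary argument of \cite{CLW,EN}; compare \cite[Appendix B]{BDDC}. Assume that all $E_e(\bs)$ equal $\C^n$. Let $\Psi\otimes\phi=C\phi'$, where $C$ has symmetric gates and $\phi,\phi'$ are invariant pure product states. The state $\Xi=C_{\{y<0\}}\phi'$ is invariant. It is a product state far above the axis, and agrees with $\Psi\otimes\phi$ far below.

Take a row of bricks $(F_i)_{i\in\Z}$ far below, and let $e_i$ be the vertical edge between $F_i$ and $F_{i+1}$. Let $Y$ be the half-plane below the middle of this row. An FDQC in $Y$ undoes the edge vectors inside $Y$, the GHZ states of the lower bricks, and the copying of the labels $s_i=s_{F_i}$ inside $Y$. It turns $\Xi$ into a wall. After the unentangled factors are removed, we have a pure state $\xi$ on a chain. Site $i$ of this chain holds one copy of $s_i$, the lower half of the edge $e_i$, and a bounded block of spins above $Y$.

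By item 2 in the definition of a datum, invariance of $\Xi$ says that $\xi$ is invariant under the following automorphisms $\eta_g$, which are antilinear for antiunitary $g$. They send $s_i$ to $gs_i$, act on each half-edge by $V_{e_i}(g)^{\pm1}$ controlled by $s_i$ and $s_{i+1}$, and act on-site on the other spins.

The same prescription restricted to $i\geq0$ defines automorphisms $\eta_g^+$ of the right half-chain. By \eqref{eq:descent}, the multipliers telescope:
\[
\eta_g^+\eta_h^+=\Ad\bigl(\lambda(g,h)\bigr)\,\eta_{gh}^+,\qquad\lambda=\lambda_{F_0}^{\pm1}.
\]
Here $\lambda(g,h)$ acts on the label $s_0$, and the sign is fixed by the orientation. Moreover $\eta_g=\Ad(y_g)\circ(\eta_g^-\otimes\eta_g^+)$, where $\eta_g^-$ acts on the left half-chain and $y_g$ is a Borel family of local unitaries.

By Lemma \ref{lem:wall}, the GNS space of $\xi$ factorizes as $\cL\otimes\cR$. Invariance of $\xi$ gives a Borel family of operators implementing $\eta_g^-\otimes\eta_g^+$. Each normalizes both factors, so it has the form $u_g^-\otimes u_g$. Requiring the first non-zero matrix entry of $u_g$ to be positive makes $g\mapsto u_g$ Borel. By irreducibility,
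\[
u_gu_h=z(g,h)\,\lambda(g,h)\,u_{gh}
\]
with $z$ a scalar Borel cochain. Associativity gives $d(z\lambda)=1$, so the index is trivial.
\end{proof}

\section{Classification of 2d symmetry protected states}\label{sec:main}

\begin{proposition}\label{prop:normal}
Every SPT state is stably equivalent to a plaquette state.
\end{proposition}

\begin{proof}
\emph{Step 1: finite registers.} Apply Proposition \ref{prop:connected} to $G_0$. After adding ancillas, $\psi$ is disentangled by a circuit $D$ whose gates commute with $G_0$. The ancillas are representations of $G_0$ only. Twisting them by characters, we may write them as $\C\oplus\cK_x$, with the initial vector in the trivial summand. Enlarge them to $\C\oplus\operatorname{Ind}_{G_0}^G\cK_x$, and extend each gate by the identity on the orthogonal complement of its old domain. We include these ancillas in $\psi$.

Now $D^g$ depends only on the class of $g$ in $\Gamma$. Take $S=\Gamma$, and give each brick a register $\C[\Gamma]$ in the uniform superposition. Apply the symmetric gates $\sum_s|s\rangle\langle s|\otimes D_F^s$. Then use the equivariant isometry $|s\rangle\mapsto|s\rangle^{\otimes6}$ to give a copy of the label to each of the six cells at $F$. The result $\widehat\psi$ is stably equivalent to $\psi$. Conditioned on the labels $\bs$, its spins are in the state $\psi_\bs$.

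\emph{Step 2: edge vectors.} By Lemma \ref{lem:wall}, cut each edge of $\psi_\bs$ at one quarter and at three quarters of its length. Each of these unitaries is supported in a single cell. Apply Lemma \ref{lem:bricks} with the following regions: an $\ell/2\times\ell/4$ rectangle around the middle half of each edge, and the remainder of each cell.

The rectangle at $e$ is in a pure state that depends only on the two labels at $e$. The boundary between two cells divides it in half. Let $E_e(\bs)$ be the Schmidt space on the side where $e$ ends. Identify the other Schmidt space with $\overline{E_e(\bs)}$ so that the vector $\Omega_e(\bs)$, read as an operator, is positive and invertible. Undoing the cuts, we obtain isometries
\[
J_t(\bs):\bigotimes_{e\ni t}E_e(\bs)^{[t:e]}\longrightarrow\cH_{X_t},\qquad\bs\in S^t,
\]
onto the supports of $\psi_\bs$ on the cells. The state $\psi_\bs$ is given by
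\[
\Phi(\bs)=\bigotimes_tJ_t(\bs)\bigotimes_e\Omega_e(\bs).
\]

\emph{Step 3: relative phases.} Let $\bs$ and $\bs'$ differ on a finite set $I$. The local unitary $u=\prod_{F\in I}D_F^{s'_F}(D_F^{s_F})^{-1}$ maps $\psi_\bs$ to $\psi_{\bs'}$. Hence
\[
u\,\Phi(\bs)=\theta(\bs,\bs')\,\Phi(\bs')
\]
for a phase $\theta$. This is an identity of finite-dimensional vectors: one keeps any finite set of junctions containing those of $I$, and all edges that meet this set. The phases satisfy the hypotheses of Lemma \ref{lem:mobius}(3). Replacing $J_t$ by $\theta_tJ_t$ makes $\theta=1$.

In the state $\widehat\psi$, matrix elements between $\bs$ and $\bs'$ are given by $\psi_\bs(u^{-1}\,\cdot\,)$. So $\widehat\psi$ is the image of the state \eqref{eq:plaquette} under the isometries $J_t=\bigoplus_\bs J_t(\bs)$. Since $g\psi_\bs=\psi_{g\bs}$, the range of $J_t$ is invariant. Let $U_t$ be the resulting representation on its domain. By Lemma \ref{lem:move}, $\psi$ is stably equivalent to \eqref{eq:plaquette} with the on-site action $U_t$. We must show that $U_t$ has the form \eqref{eq:site}.

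\emph{Step 4: the action on the edges.} Fix the labels and let $e$ join $t$ and $t'$. Write $\rho$ for the density matrices of the product of all edge vectors. As $b$ runs over the operators at $t'$, the operators
\[
\rho_t^{-1}\operatorname{Tr}_{t'}(\rho_{tt'}b)
\]
are exactly the operators on the factor $E_e(\bs)^{[t:e]}$. This description is covariant. So $U_t(g)$, as a map from the summand $\bs$ to the summand $g\bs$, is a tensor product of three operators $T_{t,e}$.

The operator $T_{t,e}\otimes T_{t',e}$ maps $\Omega_e(\bs)$ to a multiple of $\Omega_e(g\bs)$. By uniqueness of the polar decomposition, $T_{t',e}$ is the complex conjugate of $T_{t,e}$ up to a phase. One depends only on the labels at $t$, and the other only on those at $t'$. Up to phases, both therefore depend only on the labels at $e$.

We obtain a continuous action of $G$ on the algebra $\bigoplus_{\bs\in S^e}\End E_e(\bs)$. Its dimension and its derivative are bounded uniformly in $e$, because it is implemented in a cell. Such actions form a compact family, and nearby homomorphisms between compact Lie groups are conjugate \cite[Lemma 38.1]{CF}. So, in suitable bases, only finitely many actions occur. Choose a Borel lift $V_e$ of each of them. Then $\Omega_e$ is covariant, and
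\[
U_t(g)=\chi_t(g)\bigotimes_{e\ni t}V_e(g)^{[t:e]}
\]
for a Borel $1$-cochain $\chi_t$ with values in $M_t$.

The family $\chi_t$ is tame. Indeed, for two junctions with the same three $V_e$ and the same orientations, the ratio of the $\chi_t$ is a $1$-cocycle. On $G_0$ it is a character for each labelling. Only finitely many characters can occur, since the $U_t$ have bounded weights. A cocycle that is trivial on $G_0$ is pulled back from $\Gamma$.

Finally, the state \eqref{eq:plaquette} is invariant both with and without the factors $\chi_t(g)$. So it is invariant under $\bigotimes_t\chi_t(g)$. It has non-zero matrix elements between labellings that differ at a single brick $F$, and hence $\prod_{t\in F}\chi_t(g)$ is independent of $s_F$. By Lemma \ref{lem:mobius}(1), $\chi=c\,\partial\nu$. Replacing $V_e$ by $\nu_eV_e$ gives \eqref{eq:site}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
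Let $\Psi_1,\Psi_2$ be plaquette states, and let $\overline\Psi_2$ belong to the conjugate of the second datum. By Lemma \ref{lem:trivial}, $\overline\Psi_2\otimes\Psi_2$ is trivial. So $\Psi_1\sim\Psi_2$ if and only if $\Psi_1\otimes\overline\Psi_2$ is trivial. By Lemmas \ref{lem:trivial} and \ref{lem:nontrivial}, this happens if and only if the two indices agree.

By Proposition \ref{prop:normal}, we can therefore define $\ind\psi$ as the index of any datum whose state is stably equivalent to $\psi$. This is an injective homomorphism on $\SPT_{G,2}$. Its image is the torsion subgroup, by Lemmas \ref{lem:bonds} and \ref{lem:range}.
\end{proof}

\section{Classification without ancillas}\label{sec:bare}

We now assume the hypotheses of Theorem \ref{thm:bare}.

\begin{lemma}\label{lem:room}
Fix $r$ and a finite list of representations. For all large $\ell$ the following holds. Let $\psi$ be an SPT state, prepared by a circuit of range at most $r$ on a spin system built from the list. Then its support $E_B$ on any $\ell\times\ell$ square $B$ embeds equivariantly in $\cH^{\otimes\ell^2}$.
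\end{lemma}

\begin{proof}
Inequivalent irreducible representations of $G$ have disjoint restrictions to the unitary subgroup. Embeddings can thus be tested on that subgroup, and we assume $G$ unitary.

Let $\psi=C\phi$. The space $C_B^{-1}E_B$ consists of vectors that equal $\phi$ at distance more than $2r$ from the boundary of $B$. So $\End E_B$ is spanned by compressions of operators in a boundary layer of width $3r$. Compression is equivariant. Hence $\dim E_B\leq e^{O(\ell)}$, and the weights of $E_B\otimes\overline{E_B}$ have norm $O(\ell)$. The weights of $E_B$ form a Weyl-invariant set and $G_0$ is semisimple, so they too have norm $O(\ell)$.

The dominant weights of $G_0$ form a finitely generated monoid. Let $\cK_1$ be a representation of $G$ containing two copies of the trivial representation, and whose restriction to $G_0$ contains the irreducible representations belonging to the generators. Then $\cK_1^{\otimes O(\ell)}\otimes\C[\Gamma]$ contains every irreducible constituent of $E_B$ with at least the required multiplicity. Thus $E_B$ embeds in $\cK^{\otimes\ell}$, for a representation $\cK$ independent of $\ell$, $B$ and $\psi$.

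It remains to embed $\cK$ in $\cH^{\otimes\ell}$. Let $\chi$ be the character of $\cH$ and $m=\dim\cH$. By assumption $|\chi(g)|<m$ for $g\neq1$. The generators of $G_0$ are traceless, so $\chi(\exp X)/m=1-Q(X)+O(|X|^3)$ with $Q$ positive definite. By Laplace's method, the multiplicity $\int\chi^\ell\,\overline{\chi_\pi}$ of a fixed irreducible $\pi$ is asymptotic to a positive multiple of $m^\ell\ell^{-\dim G/2}$. This tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bare}]
States related by symmetric gates have the same index. Conversely, let $\psi$ and $\psi'$ have the same index. By Theorem \ref{thm:main}, $\psi\otimes\phi$ and $\psi'\otimes\phi'$ are equivalent for invariant pure product states $\phi,\phi'$.

The vector $\phi_x$ spans a one-dimensional representation $\chi_x$. These representations form a finite group up to isomorphism, because $G_0$ is semisimple or trivial. Along each row write $\chi_x\simeq\eta_x\otimes\overline{\eta_{x-1}}$. Two moves create the pairs $\eta_x\otimes\overline{\eta_x}$ on neighbouring sites, and a third embeds $\chi_x$ in the ancilla. This is the swindle of \cite[Appendix C]{BDDC}. We treat $\phi'$ in the same way. So $\psi$ and $\psi'$ are joined by finitely many moves. Each is a layer of symmetric gates, the creation or removal of such pairs, or an on-site embedding or its inverse.

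Divide the plane into $\ell\times\ell$ squares, with $\ell$ larger than all blocks of these moves. There are four staggered ways of grouping the squares into $2\times2$ groups, and each block lies within a group for one of them. Split each move into four accordingly. This gives states
\[
\psi=\psi_0,\ \psi_1,\ \dots,\ \psi_N=\psi',
\]
where each step acts separately within the groups of one grouping. All $\psi_k$ are SPT states, with circuit ranges and lists of on-site representations bounded independently of $\ell$.

Take $\ell$ as in Lemma \ref{lem:room}. Embed the support of $\psi_k$ on each square $B$ equivariantly in the physical space $\cH_B$, using the inclusion for $k=0$ and $k=N$. We obtain states $\widehat\psi_k$ on the physical system. On each group, the step from $\psi_k$ to $\psi_{k+1}$ gives an equivariant unitary between the supports of $\widehat\psi_k$ and $\widehat\psi_{k+1}$. By complete reducibility it extends to a symmetric gate. These gates form an FDQC mapping $\psi$ to $\psi'$.

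For existence, let $\Psi=C\phi$ be an SPT state with the given index on some spin system. Embed its supports on large squares by Lemma \ref{lem:room}. This is a move, and it gives an invariant state $\widehat\Psi\sim\Psi$ on the physical system. Apply the construction above, without symmetry, to the layers of $C$. It shows that an FDQC prepares $\widehat\Psi$ from a product of pure states on squares. Hence $\widehat\Psi$ is an SPT state.
\end{proof}

\appendix

\section{Group cohomology}\label{app:coh}

For a finite $G$-set $T$, let $M(T)$ be the module of functions $T\to U(1)$, with $(g\cdot f)(s)=f(g^{-1}s)^{\pm1}$. The sign is negative for antiunitary $g$. We use the cohomology of the bar complex of Borel cochains \cite{Moore}, and the following known facts.
\begin{itemize}
\item Shapiro's lemma: $H^n(G,M(G/H))\simeq H^n(H,U(1))$. Under it, the inclusion of scalars induces restriction to $H$ \cite{Moore}.
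\item For $n\geq1$ there is a natural isomorphism $H^n(G,U(1))\simeq H^{n+1}(BG,\Z)$, with coefficients twisted by the sign \cite[Theorems A and E]{AM}.
\item For connected $G$, the group $H^4(BG,\Z)$ injects into that of a maximal torus, so it is torsion-free \cite[Section 3]{Henriques}.
\end{itemize}

\begin{lemma}\label{lem:coh}\
\begin{enumerate}
\item The groups $H^2(G,M(T))$, and $H^n(\Gamma,M(T))$ for $n\geq1$, are finite.
\item A torsion class in $H^3(G,U(1))$ becomes trivial in $H^3(G,M(\Gamma))$. A class that becomes trivial in $H^3(G,M(T))$ for some non-empty $T$ is torsion.
\item Every $2$-cocycle $\mu$ with values in $M(T)$ has a $\mu$-representation.
\item A tame family of coboundaries has a tame family of primitives. A tame family of $2$-cocycles has a tame family of representations.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The cohomology of the classifying space of a compact Lie group is finitely generated in each degree. Rationally it vanishes in odd degrees, and for finite groups in all positive degrees. Apply Shapiro's lemma to each orbit.

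2. A torsion class restricts trivially to $G_0$. A class that becomes trivial in $M(T)$ restricts trivially to a subgroup of finite index, so it is torsion by the transfer.

3. The cocycle defines a compact extension $\widehat G$ of $G$ by $M(T)$ with a Borel section \cite{Moore}. By the Peter--Weyl theorem, each character $f\mapsto f(s)$ of $M(T)$ occurs in an irreducible representation of the unitary subgroup of $\widehat G$. Induce these to $\widehat G$ and sum over $s$. In the sum, $M(T)$ acts only through evaluation characters, and all of them occur. Composing with the section gives $V$.

4. Split the family into finitely many parts, in each of which the members differ by cocycles of $\Gamma$. By item 1, after a further finite splitting they differ by coboundaries of $\Gamma$. One primitive in each part then gives tame primitives for all members. For the second statement, choose a cocycle and a representation for each of the finitely many classes in $H^2(G,M(T))$. Multiply these representations by tame primitives of the remaining coboundaries.
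\end{proof}

\section{Polynomial functions on compact groups}\label{app:poly}

Let $G$ be connected. It has a finite cover $\tG$, with central kernel $Z$, that is the product of a torus and a simply connected group. For $X=G^n$ or $\tG^n$, the ring $\cO(X)$ is the coordinate ring of the complexification of $X$, in which $X$ is Zariski dense. It is a domain, and it is closed under complex conjugation. The ring $\cO(G^n)$ consists of the $Z^n$-invariant elements of $\cO(\tG^n)$.

For $p\neq0$, let $N(p)$ be the convex hull of the weights of the irreducible representations occurring in $p$. The \emph{degree} of $p$ is the largest norm of a point of $N(p)$, for a fixed Weyl-invariant norm.

\begin{lemma}\label{lem:poly}
Let $X=\tG^n$.
\begin{enumerate}
\item The ring $\cO(X)$ is factorial, and its units are the non-zero multiples of characters. In particular, a polynomial of modulus one is a multiple of a character, and a positive unit is constant.
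\item If $pq\neq0$ has bounded degree, then $\chi p$ has bounded degree for some character $\chi$. If $pq\neq0$ and $p$ have bounded degree, so does $q$.
\item A non-zero polynomial vector is a polynomial multiple of a primitive vector $v$, unique up to a unit. If the vector has bounded degree, $v$ can be chosen of bounded degree. If its line over the fraction field is invariant under $Z^n$, then $v(zx)=\xi(z)v(x)$ for a character $\xi$ of $Z^n$.
\item A polynomial family of rank-one orthogonal projections on $G^n$ has the form $|v\rangle\langle v|$, with $v$ a polynomial unit vector on $X$ that transforms by a character of $Z^n$. A bound on the degree of the projections gives one for a suitable $v$.
\item For each character $\xi$ of $Z$ there is a polynomial unit vector $n_\xi:\tG\to\C^N$ with $n_\xi(zg)=\xi(z)n_\xi(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 combines theorems of Popov \cite{Popov} and Rosenlicht \cite{Rosenlicht}.

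2. For generic $x,y\in X$, the restriction of $p(x\,\cdot\,y)$ to a maximal torus has Newton polytope $N(p)$. Hence $N(pq)=N(p)+N(q)$, which gives the second claim. It also bounds the diameter of $N(p)$. This polytope is Weyl-invariant, so it contains a Weyl-fixed point. The characters of $X$ form a lattice in the space of such points, which gives the first claim.

3. Divide by a greatest common divisor of the coordinates and use item 2. In the invariant case, $v(z\,\cdot)=c_z\chi_zv$ with constants $c_z$ and characters $\chi_z$. The map $z\mapsto\chi_z$ is a homomorphism from a finite group to a torsion-free group, so it is trivial.

4. Let $v$ be the primitive part of a non-zero column of the projection $P$. Then $P=|v\rangle\langle w|$ with $w$ polynomial. Since $\langle w,v\rangle=1$, the vector $w$ is primitive too. Since $P=P^*$, it is a unit times $v$. So $\|v\|^2$ is a positive unit, hence constant. Rescale $v$ and apply item 3.

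5. Take a column of an irreducible unitary representation of $\tG$ on which $Z$ acts by $\xi$.
\end{proof}

\end{document}
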